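# Surface Quasigeostrophic Turbulence: A Proof of Anomalous Scaling in Free Decay

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of freely decaying Surface Quasigeostrophic (SQG) flow indicate that a smooth potential temperature (PT) field becomes rough on a sparse set, with anomalous structure functions and a spectrum near $k^{-2}$. We prove behaviour of this kind for the unforced equation on the torus. The initial field is a steady Laplacian eigenfunction plus $a$ times a generic trigonometric polynomial from a symmetry class. For every diffusivity $0\le\nu\le a^2$ the solution stays smooth for a time equal to a negative power of $a$. Throughout this time the $L^q$ norm of the PT increment over a distance $r$ is comparable, up to a power of $1+t$, to
$$r+a\,r\,(r+e^{-t}+\sqrt\nu)^{1/q-1},\qquad 1\le q\le\infty .$$
Taking $a$ to be a negative power of $\log\mathrm{Pe}$, where Pe is the Peclet number, gives the exponents $\zeta_q=\min(q,1)$ on an inertial range reaching down to $\mathrm{Pe}^{-1/2}$. It also gives a $k^{-2}$ spectrum and a dissipation field of dimension one. Without diffusion, the result determines the exponential growth of the PT gradient until it is exponentially large in a power of $1/a$.

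## I. Introduction

If the potential vorticity of a rapidly rotating, stratified fluid vanishes in the interior, the motion is determined by the PT on the boundary [1]. On $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ the resulting SQG system is
$$\partial_t\theta+u[\theta]\cdot\nabla\theta=\nu\Delta\theta,\qquad u[\theta]=\nabla^\perp\Lambda^{-1}\theta,\qquad \Lambda=(-\Delta)^{1/2}.\tag{1}$$
Here $\nabla^\perp=(-\partial_2,\partial_1)$, and $\mathrm{Pe}=1/\nu$ for data of unit size. For $\nu>0$, smooth data give global smooth solutions [2]. The vorticity of a 2D Euler flow obeys the inviscid equation with $\Lambda^{-2}$ in place of $\Lambda^{-1}$. In SQG the velocity gradient is as large as the scalar gradient, so a sharpening front acts strongly on itself. This underlies the analogy with vortex stretching in 3D [3].

Sukhatme and Pierrehumbert [4] simulated (1) from large scale data and measured the structure functions
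$$S_q(\mathbf r)=\langle|\theta(x+\mathbf r)-\theta(x)|^q\rangle\sim r^{\zeta_q},\qquad r=|\mathbf r| .$$
They found a nonlinear $\zeta_q$ with $\zeta_2\approx1.05$, a spectral slope near $-2.1$, sparse roughness and a singular dissipation field. They left a theory of the exponents open. Much larger forced simulations [5] confirm intermittency, but find no clean power laws for these structure functions. The idea that fronts produce a $k^{-2}$ spectrum goes back to Saffman [6], and frontogenesis by strain is classical [7]. For the 1D Burgers equation, $\zeta_q=\min(q,1)$ is a theorem [8].

The rigorous results for (1) that we know do not determine the exponents.

- Córdoba [9] excluded the finite time collapse of a simple hyperbolic saddle.
- Kiselev and Nazarov [10] obtained growth of high Sobolev norms by any finite factor.
- He and Kiselev [11] found inviscid solutions that either blow up or satisfy $\sup_{t\le T}\|\nabla^2\theta\|_\infty\ge e^{\gamma T}$ for all $T$. There is no matching upper bound.
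- Long lifespans are known near the unbounded steady state $|x|$ [12].
- Instantaneous loss of regularity is known for data of limited smoothness [13, 14].
- Fefferman and Rodrigo [15] constructed thin analytic fronts on a time interval independent of their thickness. These fronts are present in the initial data.

We follow the formation of fronts from large scale data and obtain matching upper and lower bounds for the structure functions. To our knowledge this is the first proof of anomalous scaling for unforced SQG from such data.

The difficulty is that standard energy estimates control a perturbation of size $a$ only up to times of order $\log(1/a)$, when its gradient overtakes that of the background. An inertial range dominated by the fronts develops after that time. We continue the solution by showing that it stays analytic in a complex domain that narrows across the fronts but not along them. The tools we borrow are Arnold's stability method [16], analytic estimates in pinched domains as in boundary layer theory [17], Nagumo's weighted norms [18], and high order approximate solutions in the manner of Grenier [19].

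The second section states the result and controls the PT field. The third section treats the gradient, completes the proof, and derives the spectrum and the properties of the dissipation field and level sets. The last section discusses the scope of the result.

## II. The Potential Temperature Field

### A. The Initial Data and the Structure Functions

Let $\Omega$ be the triangle with vertices $(0,0)$, $(\pi,0)$, $(\pi/2,\pi/2)$. Let $\mathcal S$ be the class of functions that are odd under reflection in each of its sides. This class is preserved by (1) and has the orthogonal basis
$$\phi_{mn}=\sin nx_1\sin mx_2-\sin mx_1\sin nx_2,\qquad m>n\ge1,\quad m+n\text{ even}.$$
Its members are odd across the lines of the grid $\Sigma=\{x_1\in\pi\mathbb Z\}\cup\{x_2\in\pi\mathbb Z\}$. Their velocities are tangent to $\Sigma$ and to $\partial\Omega$. Put
$$\bar\psi=\tfrac1{16}\phi_{42}=\sin x_1\cos x_1\sin x_2\cos x_2\,(\sin^2x_1-\sin^2x_2),$$
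and $\kappa=\sqrt{20}$, $\bar\theta=\kappa\bar\psi$, $\bar u=\nabla^\perp\bar\psi$. Then $\bar\theta$ is a steady inviscid solution with velocity $\bar u$.

**Theorem.** *There are absolute constants $K,N,r_0>0$, and a nonzero linear functional $\Gamma$ on the trigonometric polynomials in $\mathcal S$, with the following property. Let $\phi$ be such a polynomial with $\Gamma(\phi)\ne0$. There are $a_0,C>0$ such that, for $0<a\le a_0$ and $0\le\nu\le a^2$, the solution of (1) with $\theta(0)=\bar\theta+a\phi$ is smooth for $0\le t\le a^{-1/K}$. On this interval, with $w=e^{-t}+\sqrt\nu$,*
$$\frac1{C(1+t)^N}\le\frac{\|\theta(\cdot+\mathbf r,t)-\theta(\cdot,t)\|_{L^q}}{r+a\,r\,(r+w)^{1/q-1}}\le C(1+t)^N\tag{2}$$
*for all $1\le q\le\infty$ and $0<r=|\mathbf r|\le r_0$.*

The condition $\Gamma(\phi)\neq0$ holds for almost every polynomial of any sufficiently large fixed degree.

We fix $T\ge T_0(\phi)$ and assume $a\le T^{-K}$ and $0<\nu\le a^2$. The letter $P$ denotes a power of $T$ with an absolute exponent, which may change from line to line. The exponent $K$ is chosen last, so $Pa$ is as small as we need. We prove (2) on $[0,T]$ with $P$ in place of $C(1+t)^N$. The theorem then follows by taking $T=\max(t,T_0)$. The case $\nu=0$ is obtained as a limit.

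The perturbation $\rho=\theta-\bar\theta$ satisfies
$$\partial_t\rho+\bar u\cdot\nabla\rho-\kappa\,\bar u\cdot\nabla\Lambda^{-1}\rho+u[\rho]\cdot\nabla\rho=\nu\Delta\rho-20\nu\bar\theta .\tag{3}$$

### B. The Stability of the Large Scales

The inviscid flow conserves $Q(\theta)=\langle\theta,(1-\kappa\Lambda^{-1})\theta\rangle$, and $Q(\theta)=Q(\rho)$. This form is negative on $\phi_{31}$. That direction is controlled by another invariant, the integral over $\Omega$.

**Lemma 1.** *For $\rho\in\mathcal S$,*
$$\|\rho\|_2^2\le C\Big(\max(Q(\rho),0)+\big(\textstyle\int_\Omega\rho\big)^2+\langle\rho,\bar\theta\rangle^2\Big).$$

*Proof.* Work in $L^2(\Omega)$, where $\|\phi_{mn}\|^2=\pi^2/8$ and $\|1\|^2=\pi^2/4$. The eigenvalues of $Q$ are $\lambda_{mn}=1-\sqrt{20/(m^2+n^2)}$. We have $\lambda_{31}=1-\sqrt2$ and $\lambda_{42}=0$, and all the others exceed $0.12$.

Let $I_{mn}=\int_\Omega\phi_{mn}$. The numbers $c_{mn}=32I_{mn}^2/\pi^4$ sum to one by Parseval's identity, and they vanish for even $m,n$. Direct integration gives
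$$I_{31}=\tfrac43,\qquad I_{51}=\tfrac4{15},\qquad I_{53}=\tfrac8{15},\qquad I_{71}=\tfrac8{21}.$$
All remaining odd pairs have $m^2+n^2\ge58$. Therefore
$$\sum_{\lambda_{mn}>0}\frac{c_{mn}}{\lambda_{mn}}\le\frac{c_{51}}{\lambda_{51}}+\frac{c_{53}}{\lambda_{53}}+\frac{c_{71}}{\lambda_{71}}+\frac{1-c_{31}-c_{51}-c_{53}-c_{71}}{\lambda_{73}}<0.191+0.402+0.130+0.610=1.333,$$
whereas $c_{31}/|\lambda_{31}|>1.409$.

Write $Q=Q_+-|\lambda_{31}|\alpha^2$, where $\alpha$ is the normalized coefficient of $\phi_{31}$. Expanding $\int_\Omega\rho$ and using Cauchy–Schwarz gives
$$|\lambda_{31}|\alpha^2\le0.96\,Q_++C\big(\textstyle\int_\Omega\rho\big)^2 .$$
This bounds $Q_+$ and $\alpha^2$. The term $\langle\rho,\bar\theta\rangle$ controls the one remaining mode. ∎

### C. The Geometry of the Fronts

The function $\bar\psi$ has period $\pi$ in each variable, and changes sign when they are exchanged. Modulo $\pi$, its critical points are of three kinds. Let $l$ denote the distance to the point in question.

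- There are saddles at $x_*=(\pi/2,0)$ and $(0,\pi/2)$. Near $x_*$, $\bar u=(x_1-\pi/2,-x_2)+O(l^2)$.
- There are degenerate points at $(0,0)$ and $(\pi/2,\pi/2)$. In local coordinates the leading term of $\bar\psi$ is $\pm x_1x_2(x_1^2-x_2^2)$, so $|\bar u|\ge cl^3$ and $|\nabla\bar u|\le Cl^2$.
- There are nondegenerate extrema where $\cos2x_1=-\cos2x_2=\pm1/\sqrt3$.

Near the horizontal axis,
$$\bar u_1=U(x_1)+O(x_2^2),\qquad\bar u_2=-U'(x_1)x_2+O(x_2^3),\qquad U=-\sin^3x_1\cos x_1 .$$
Thus the unstable manifold of $x_*$, along which the front forms, ends at degenerate points and never meets a second saddle. This is the reason for our choice of $\bar\theta$. The function
$$E(x_1)=\sin^4x_1\,\exp(-\tfrac12\cot^2x_1)\qquad\text{satisfies}\qquad UE'-U'E=-E.\tag{4}$$

Set $\delta=T^{-8}$ and $\varepsilon=\delta^2$. On the rectangle $R=\{1/T\le x_1\le\pi-1/T,\ |x_2|\le2\delta\}$ define
$$b=\varepsilon e^{-t}/E,\qquad d=\min(1,|x_2|+b).$$
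On $R$ we have $|E'/E|\le CT^3$ and $|E''/E|\le CT^6$, and the higher derivatives of $\log E$ are bounded by powers of $T$.

Statements about $R$ also apply to its images under $\pi\mathbb Z^2$ and under exchange of coordinates. These rectangles are disjoint, and outside them we put $d=1$. Write $D_t=\partial_t+\bar u\cdot\nabla$.

**Lemma 2.** *For $0\le t\le T$ there is a smooth field of positive matrices $G(x,t)$, with norm $|v|_G$, such that:*

(a) $D_tG+\nabla\bar u^{\,\top}G+G\nabla\bar u\ge(2/T)G$.

(b) *$|v|\le C|v|_G$ and $P^{-1}|v|_G\le|v_1|+|v_2|/d\le P|v|_G$. Moreover, $G$ is diagonal on $R\cap\{x_2=0\}$.*

(c) *$G^{-1}=YY^\top$ for a smooth real $2\times4$ matrix $Y$ with $\|Y\|_{C^2_x}\le P$.*

*Proof.* Choose a smooth Riemannian metric $g$ that equals the constant form $\pm\nabla^2\bar\psi$ near each extremum, and is Euclidean outside small neighbourhoods of the extrema. Put
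$$J_0=|\bar u|_g^2+\varepsilon^2,\qquad G_0(v)=\frac{|v|_g^2}{J_0}+T^2\varepsilon^{-4}(v\cdot\nabla\bar\psi)^2 .$$
On $R$ put $\eta=x_2E$, $\xi=(x_2E'/E,1)$, and
$$\omega=\frac{v\cdot\nabla\eta}{(\eta^2+\varepsilon^2e^{-2t})^{1/2}}=\frac{\xi\cdot v}{(x_2^2+b^2)^{1/2}} .$$
Let $\chi=\chi_1(x_1)\chi_2(x_2)\chi_3(\bar\psi)$ be supported in $R$, with standard cutoffs such that

- $\chi_1=1$ on $[2/T,\pi-2/T]$;
- $\chi_2=1$ for $|x_2|\le\delta$, and $\chi_2$ is nonincreasing in $|x_2|$;
- $\chi_3=1$ on $[-\delta^3,\delta^3]$, and $\chi_3=0$ outside $[-2\delta^3,2\delta^3]$.

Define $G_1(v)=G_0(v)+T\chi^2\omega^2$, with one such added term for each rectangle. Let a dot denote differentiation along $\dot x=\bar u$, $\dot v=\nabla\bar u\,v$. We show that $\dot G_1\ge-C_0G_1/T$. Then $G=e^{(C_0+2)t/T}G_1$ satisfies (a).

*The term $G_0$.* The quantity $v\cdot\nabla\bar\psi$ is constant. Define the quadratic form $\mathcal K$ by $(|v|_g^2)^{\textstyle\cdot}=2\mathcal K(v)$. Since $\bar u$ also solves the linearized equation,
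$$\dot G_0=\frac{2\varepsilon^2\mathcal K(v)}{J_0^2}+\frac{2\big(|\bar u|_g^2\,\mathcal K(v)-|v|_g^2\,\mathcal K(\bar u)\big)}{J_0^2}.$$
The second numerator is at most $C|\bar u||v||\bar u\times v|$, and $|\bar u\times v|=|v\cdot\nabla\bar\psi|$. Hence the second term is $O(G_0/T)$.

The first term is at most $C|\mathcal K|\varepsilon^2J_0^{-1}G_0$ in size. The factor $|\mathcal K|\varepsilon^2/J_0$ is

- $O(\varepsilon^2)$ away from the critical points;
- $O(\varepsilon)$ near the extrema, where $\mathcal K=O(l)$;
- $O(\varepsilon^{2/3})$ near the degenerate points;
- $O(1/T)$ near a saddle, if $l\ge\varepsilon\sqrt T$.

It remains to consider $l\le\varepsilon\sqrt T$ near $x_*$. There $\chi=1$, $\mathcal K(v)\ge-v_2^2-Cl|v|^2$, and $x_2^2+b^2\le CJ_0$. Consequently
$$v_2^2/J_0\le C\omega^2+Cl^4G_0\le CG_1/T .$$
So $\dot G_0\ge-CG_1/T$ everywhere.

*The term $T\chi^2\omega^2$.* By (4), the function $\eta_1=\bar u\cdot\nabla\eta+\eta$ satisfies $|\eta_1|\le CT^3x_2^2|\eta|$ and $|\nabla\eta_1|\le CT^6|x_2||\eta|$. Therefore
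$$\dot\omega=\frac{v\cdot\nabla\eta_1}{(\eta^2+\varepsilon^2e^{-2t})^{1/2}}-\frac{\eta\,\eta_1\,\omega}{\eta^2+\varepsilon^2e^{-2t}}=O(T^6\delta)|v|+O(T^3\delta^2)\,\omega ,$$
which gives $T\chi^2|\omega\dot\omega|\le CG_1/T$.

The cutoff $\chi_3$ is constant along trajectories. Where $\chi_1\ne1$ we have $E\le e^{-T^2/9}$, so $|\omega|\le Pe^{T-T^2/9}|v|$ and the contribution of $\dot\chi_1$ is negligible. Where $\chi_2'\ne0$ and $\chi_3\neq0$, the expansion $\bar\psi=-Ux_2+O(x_2^3)$ gives $|U|\le C\delta^2$. Hence $|\cos x_1|\le CT^3\delta^2$ there. It follows that $|x_2|$ is decreasing and $\dot\chi_2\ge0$. This proves (a).

At points of $R$ where $\chi\ne1$, either $|x_2|\ge\delta^3$ or $b\ge1$. With this observation, (b) follows from the formulas for $G_0$ and $\omega$.

For (c), put $n=G_0^{-1}\xi$ and $J_1=x_2^2+b^2+T\chi^2\,\xi\cdot n$. The same observation gives $J_1\ge1/P$, and $|\partial^\alpha J_1|\le PJ_1$ for $|\alpha|\le2$. The rank one inversion formula gives $G_1^{-1}=G_0^{-1}-T\chi^2nn^\top/J_1$. Expanding $G_1^{-1}=G_1^{-1}G_1G_1^{-1}$ shows that $G_1^{-1}=Y_1Y_1^\top$, where
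$$Y_1=\Big[\,G_1^{-1}G_0^{1/2},\ \ \sqrt T\,\chi\,x_2\,n/J_1,\ \ \sqrt T\,\chi\,b\,n/J_1\Big].$$
The last two columns vanish outside the rectangles. All entries have $C^2$ norm at most $P$, and $Y$ is a bounded time dependent multiple of $Y_1$. ∎

### D. The Smoothness of θ along the Fronts

**Proposition 3.** *On $[0,T]$ we have $\|\rho\|_{H^6}\le e^{7T}$ and $\|\nabla\rho\|_\infty\le Pa/\sqrt\nu$. Moreover,*
$$|\partial_1^j\partial_2^k\rho|+|\partial_1^j\partial_2^ku[\rho]|\le Pa\,d^{-k},\qquad j+k\le3 .\tag{5}$$

*Proof.* Let $[0,T_*]\subset[0,T]$ be the largest interval on which $\|\rho\|_2\le Ta$. We work on this interval, and show in Step 5 that $T_*=T$.

**Step 1. Norms.** Let $\sigma$ be a negative power of $T$, so small that all quantities bounded by $P\sigma$ in Steps 1 and 2 are at most $T^{-2}$. Put
$$\Phi(x,z,t)=x+\sigma Y(x,t)z,\qquad z\in\mathbb C^4,\quad|z|\le2 .$$
For an entire periodic function $v$, let $f=v\circ\Phi$. For $1/2\le s<1$, let $[v]_s(x)$ be the $L^2$ norm of $f(x,\cdot)$ on the ball $|z|<s$. Set $\|v\|_{p,s}=\|[v]_s\|_{L^p(\mathbb T^2)}$.

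We use two facts about holomorphic functions on a ball.

1. In passing from radius $s'$ to $s<s'$, a derivative costs a factor $C(s'-s)^{-1}$, and replacing the $L^2$ norm by the supremum costs $C(s'-s)^{-4}$.
2. Composition with a linear contraction does not increase the $L^2$ norm. This follows from the singular value decomposition and the orthogonality of monomials.

For $X\in\mathbb C^2$, the chain rule gives
$$X\cdot(\nabla v)\circ\Phi=\sigma^{-1}(Y^\top GX)\cdot\nabla_zf,\qquad|Y^\top GX|=|X|_G .\tag{6}$$
In particular $\|\nabla v\|_{p,s}\le Pe^T(s'-s)^{-1}\|v\|_{p,s'}$. Apply Morrey's inequality to $[v]_s$ on discs of radius $e^{-2T}(s'-s)$, with exponent $p=T$. This gives
$$\|v\|_{\infty,s}\le C(s'-s)^{-2/T}\|v\|_{T,s'} .\tag{7}$$

Let $H_\tau$ be the heat kernel on $\mathbb R^2$. For real $z$ by a change of variables, and then for complex $z$ by analytic continuation,
$$(\nabla^ke^{\tau\Delta}v)(\Phi(x))=\int_{\mathbb R^2}\nabla^kH_\tau\big(\Phi(x)-\Phi(y)\big)\,f(y)\det D\Phi(y)\,dy .$$
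Since $\Phi-x$ has $C^2$ norm at most $T^{-2}$, for $k=0,1$ we have
$$\big|\nabla^kH_\tau(\Phi(x)-\Phi(y))\det D\Phi(y)-\nabla^kH_\tau(x-y)\big|\le CT^{-2}\tau^{-k/2}H_{2\tau}(x-y).\tag{8}$$
Hence $[\nabla^ke^{\tau\Delta}v]_s\le C\tau^{-k/2}H_{2\tau}*[v]_s$.

Now use $\Lambda^{-1}=\pi^{-1/2}\int_0^\infty e^{\tau\Delta}\tau^{-1/2}d\tau$, split at $\tau=\tau_0^2$ and $\tau=1$. The part $\tau>1$ is controlled by the real $L^2$ norm of $v$. For $0<\tau_0\le1/2$ we obtain
$$\|u[v]\|_{\infty,s}\le C\log(1/\tau_0)\|v\|_{\infty,s}+C\tau_0\|\nabla v\|_{\infty,s}.\tag{9}$$

**Step 2. The linear estimate.** Let $h$ be a negative power of $T$, to be fixed below. Split $\Lambda^{-1}=\Lambda_{\rm hi}+\Lambda_{\rm mid}+\Lambda_{\rm lo}$ according to the ranges $\tau<h^2$, $h^2<\tau<T^{-2}$ and $\tau>T^{-2}$. Put
$$\mathcal A=\kappa\,\bar u\cdot\nabla\Lambda_{\rm mid},\qquad\mathcal L=D_t-\nu\Delta-\mathcal A,\qquad\mathcal N_s(v)=\|v\|_{T,s}+Th^{-1}\|v\|_{2,s}.$$
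Since $\nu>0$ and $\bar u$ is a trigonometric polynomial, the equation $\mathcal Lv=F$ has entire solutions for entire data and forcing. This follows from energy estimates with Fourier weights $e^{M|k|}$, for every $M$. We claim that
$$\mathcal N_s(v(t))\le C\mathcal N_s(v(0))+C\int_0^t\mathcal N_s(F)\,dt' .\tag{10}$$

*Advection.* Put $Z=\sigma Yz$, $B=\nabla\bar u\,Y-D_tY-Y/T$, and $\Xi=\bar u(x+Z)-\bar u(x)-\nabla\bar u\,Z$. Then
$$(D_tv)\circ\Phi=D_tf+\big(\sigma Bz+\sigma Yz/T+\Xi\big)\cdot(\nabla v)\circ\Phi .$$
Multiplying Lemma 2(a) on both sides by $G^{-1}$ gives $BY^\top+YB^\top\ge0$. Let $Y^+=Y^\top G$, and let $\Pi=Y^+Y$, which is an orthogonal projection. The matrix $\mathcal C=Y^+B-(Y^+B(1-\Pi))^\top$ satisfies
$$Y\mathcal C=B,\qquad\mathcal C+\mathcal C^\top=Y^+(BY^\top+YB^\top)(Y^+)^\top\ge0 .$$

Next, $|Z|_G\le2\sigma$, so $|Z_2|\le P\sigma d$ in $R$. Since $\partial_1^2\bar u_2$ vanishes on $x_2=0$, Taylor's formula gives $|\Xi_2|\le P\sigma^2d$ there. Thus $|\Xi|_G\le P\sigma^2$ everywhere. The holomorphic field $V=\sigma^{-1}Y^+\Xi$ and its $z$ derivatives are therefore bounded by $P\sigma$ on $|z|\le1$, and
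$$(D_tv)\circ\Phi=D_tf+(\mathcal Cz+z/T+V)\cdot\nabla_zf .$$

The maps $e^{-\tau\mathcal C}$, $\tau\ge0$, are contractions. Hence $\mathrm{Re}\langle\mathcal Cz\cdot\nabla_zf,f\rangle\ge0$ on the ball $|z|<s$. The field $z/T+V$ points out of this ball and has divergence $O(1/T)$. By the divergence theorem,
$$\mathrm{Re}\langle(z/T+V)\cdot\nabla_zf,f\rangle\ge-C[v]_s^2/T .$$

*Diffusion.* At fixed $z$,
$$(\Delta v)\circ\Phi=\Delta f+\partial_i(\alpha_{ij}\partial_jf)+\beta_j\partial_jf,\qquad|\alpha|+|\beta|\le CT^{-2}.$$
Pair this with $[v]_s^{p-2}f$, where $2\le p\le T$, and integrate by parts in $x$. Writing $\|\cdot\|$ for the $L^2$ norm on the ball, the real part is at most
$$-(1-CpT^{-2})\int[v]_s^{p-2}\|\nabla_xf\|^2+CT^{-2}\int[v]_s^{p-1}\|\nabla_xf\|\le CT^{-4}\int[v]_s^p .$$

*The nonlocal term.* The operator $\mathcal A+\mathcal A^*=\kappa[\bar u\cdot\nabla,\Lambda_{\rm mid}]$ has kernel
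$$\kappa\pi^{-1/2}\int_{h^2}^{T^{-2}}(\bar u(x)-\bar u(y))\cdot\nabla H_\tau(x-y)\,\tau^{-1/2}d\tau ,$$
so its $L^2$ operator norm is $O(1/T)$. By (8), the difference $(\mathcal Av)\circ\Phi-\mathcal Af$ has $L^2$ norm in $(x,z)$ at most $CT^{-2}\log(1/h)\|v\|_{2,s}$. Also by (8), $\|\mathcal Av\|_{\infty,s}\le Ch^{-1}\|v\|_{2,s}$.

Combining the three estimates,
$$\frac d{dt}\|v\|_{2,s}\le\frac CT\|v\|_{2,s}+\|F\|_{2,s},\qquad\frac d{dt}\|v\|_{T,s}\le\frac CT\|v\|_{T,s}+\frac Ch\|v\|_{2,s}+\|F\|_{T,s}.$$
These imply (10).

Tangency of $\bar u$ to $\Sigma$ gives $|\bar u\circ\Phi|_G\le P$. By (6) and (8), $\mathcal N_s(\kappa\,\bar u\cdot\nabla\Lambda_{\rm hi}v)\le Ph(s'-s)^{-1}\mathcal N_{s'}(v)$, with $P$ independent of $h$. We now fix $h$ so that
$$\mathcal N_s(\kappa\,\bar u\cdot\nabla\Lambda_{\rm hi}v)\le T^{-3}(s'-s)^{-1}\mathcal N_{s'}(v).\tag{11}$$

**Step 3. The nonlinear term.** Let $v\in\mathcal S$ be entire, $u=u[v]$, and $\hat u=\sigma^{-1}Y^\top G\,(u\circ\Phi)$. By (6), $u\cdot\nabla$ acts as $\hat u\cdot\nabla_z$. We claim that
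$$\sup_x\|\hat u(x,\cdot)\|_{L^2(|z|<s)}\le P(s'-s)^{-1}\|u\|_{\infty,s'} .\tag{12}$$
By Lemma 2(b) and (6), it suffices to prove $[u_2]_s\le Pd\,\sup_R[\partial_1u]_s$ in $R$.

Incompressibility gives $|\partial_{x_2}(u_2\circ\Phi)|\le C|(\partial_1u)\circ\Phi|$. Integrating in $x_2$ reduces the claim to base points with $x_2=0$. At such a point $|Z_2|\le Pd$, and oddness gives
$$u_2(x_1+Z_1,Z_2)=-Z_2\int_0^1\partial_1u_1(x_1+Z_1,\lambda Z_2)\,d\lambda .$$
The two rows of $Y$ are orthogonal there, because $G$ is diagonal. Hence $(Z_1,Z_2)\mapsto(Z_1,\lambda Z_2)$ is induced by a linear contraction of $z$. The second fact of Step 1 gives the claim.

**Step 4. An approximate solution.** Treat the low frequencies of the true solution as a given forcing,
$$F_1=\kappa\,\bar u\cdot\nabla\Lambda_{\rm lo}\rho-20\nu\bar\theta .$$
The multiplier of $\nabla\Lambda_{\rm lo}$ is at most $Ce^{-|k|^2/T^2}$. Thus $F_1$ is entire, and $|F_1|\le Pa$ within distance $1/T$ of the real torus.

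Put $n_T=\lceil e^{8T}\rceil$. Define $\rho_j\in\mathcal S$ by $\mathcal L\rho_1=F_1$, $\rho_1(0)=a\phi$, and, for $2\le j\le n_T$,
$$\mathcal L\rho_j=\kappa\,\bar u\cdot\nabla\Lambda_{\rm hi}\rho_{j-1}-\sum_{i+k=j}u[\rho_i]\cdot\nabla\rho_k,\qquad\rho_j(0)=0 .$$
By (10), $\mathcal N_s(\rho_1)\le A$ for some $A=Pa$. We prove by induction that
$$\mathcal N_s(\rho_j)\le A_j(1-s)^{-m_j},\qquad A_j=Aj^{-8}(t/T^2)^{j-1},\qquad m_j=9(j-1).\tag{13}$$

Say that a norm has size $(M,m)$ if it is at most $M(1-s)^{-m}$ for all $s\in[1/2,1)$. An inequality with loss $(s'-s)^{-\ell}$ turns size $(M,m)$ into $(C(m+2)^\ell M,\,m+\ell)$. To see this, choose $s'=s+(1-s)/(m+2)$.

Since $j^{2/T}\le C$, (7) shows that $\|\rho_j\|_{\infty,s}$ has size $(CA_j,m_j+1)$. Use (9) with $\tau_0=e^{-2T}/j$, and then (12). In the norm $L^\infty_xL^2_z$ we obtain the sizes
$$\nabla_z(\rho_j\circ\Phi):\ (CjA_j,\,m_j+2),\qquad u[\rho_j]\circ\Phi:\ (PA_j,\,m_j+2),\qquad\hat u_j:\ (PjA_j,\,m_j+3).$$

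In the product $\hat u_i\cdot\nabla_z(\rho_k\circ\Phi)$, take the supremum in $z$ of the factor with the smaller index. If $i+k=j$, then $\mathcal N_s(u[\rho_i]\cdot\nabla\rho_k)$ has size
$$\big(P\,ik\min(i,k)^4A_iA_k,\ \ m_i+m_k+9\big),\qquad m_i+m_k+9=m_j .$$
Also $\sum_{i+k=j}(ik)^{-7}\min(i,k)^4\le Cj^{-7}$. Together with (11), this gives
$$\mathcal N_s(\mathcal L\rho_j)\le(CT^{-3}+PA)\,A\,j^{-7}(t/T^2)^{j-2}(1-s)^{-m_j}.$$
Integration in time contributes a factor $t/(j-1)$. So (10) yields (13) with the extra factor $C/T+PA$, which is less than one. This completes the induction.

Take $s=3/4$. Then $\rho_j\circ\Phi$ and $u[\rho_j]\circ\Phi$ are bounded by $Pa2^{-j}$ on $|z|\le1/2$. The image of this ball contains the polydisc about $x$ with radii $1/P$ and $d/P$. By Cauchy's estimates, $\rho_{\rm app}=\sum_{j\le n_T}\rho_j$ satisfies (5). Also $\|\rho_j\|_{H^k}\le Pa2^{-j}e^{kT}$ for $k\le7$.

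**Step 5. The true solution.** The difference $\tilde\rho=\rho-\rho_{\rm app}$ vanishes initially and solves
$$\partial_t\tilde\rho+(\bar u+u[\rho])\cdot\nabla\tilde\rho-\nu\Delta\tilde\rho=\kappa\,\bar u\cdot\nabla(\Lambda_{\rm hi}+\Lambda_{\rm mid})\tilde\rho-u[\tilde\rho]\cdot\nabla\rho_{\rm app}+\mathcal R .$$
The residual $\mathcal R$ consists of the $\Lambda_{\rm hi}$ term of $\rho_{n_T}$ and the products with $i+k>n_T$. Hence $\|\mathcal R\|_{H^6}\le Pa\,n_T2^{-n_T}e^{7T}$. As long as $\|\tilde\rho\|_{H^6}\le1$, the usual energy estimate gives
$$\frac d{dt}\|\tilde\rho\|_{H^6}\le Ce^{7T}\|\tilde\rho\|_{H^6}+\|\mathcal R\|_{H^6}.$$
The factor $2^{-n_T}$ outweighs $\exp(CTe^{7T})$, so $\|\tilde\rho\|_{H^6}\le a$. This proves (5) and the $H^6$ bound on $[0,T_*]$.

In $R$ we have $|\bar u_2|\le C|x_2|$ and, by incompressibility and (5), $|u_2[\rho]|\le Pa|x_2|$. Equations (3) and (5) therefore give $|\partial_t\rho-\nu\Delta\rho|\le Pa$. Heat kernel smoothing gives $\|\nabla\rho\|_\infty\le Pa/\sqrt\nu$.

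It remains to improve the $L^2$ bound. The quantities $\int_\Omega\theta$ and $\langle\theta,\Lambda^{-1}\theta\rangle$ change only by diffusion, at a rate at most $C\nu\|\nabla\theta\|_\infty\le Pa^2$. Moreover,
$$\langle\theta,\Lambda^{-1}\theta\rangle=\langle\bar\theta,\Lambda^{-1}\bar\theta\rangle+2\kappa^{-1}\langle\rho,\bar\theta\rangle+O(T^2a^2).$$
Hence $|\int_\Omega\rho|+|\langle\rho,\bar\theta\rangle|\le Ca$. Only the mode $\phi_{31}$ can increase $Q$, so $dQ/dt\le C\nu\|\rho\|_2^2$ and $Q\le Ca^2$. Lemma 1 now gives $\|\rho\|_2\le Ca<Ta$. Therefore $T_*=T$. ∎

## III. Gradient Field Characterization

### A. The Upper Bound

In $R$ we have $d\ge(|x_2|+e^{-t})/P$. Proposition 3 therefore gives, on the whole torus,
$$|\rho|\le Pa,\qquad|\nabla\rho|\le\frac{Pa}{\mathrm{dist}(x,\Sigma)+w}.\tag{14}$$
Write $\delta_{\mathbf r}\rho=\rho(\cdot+\mathbf r)-\rho$. Treating the cases $\mathrm{dist}(x,\Sigma)\ge2r$ and $\mathrm{dist}(x,\Sigma)<2r$ separately,
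$$|\delta_{\mathbf r}\rho|\le\frac{Pa\,r}{\mathrm{dist}(x,\Sigma)+r+w}.$$
Since $\log(1/w)\le T$, integration gives $\|\delta_{\mathbf r}\rho\|_q\le Par(r+w)^{1/q-1}$. As $|\delta_{\mathbf r}\bar\theta|\le Cr$, this is the upper bound in (2).

### B. The Strength of the Fronts

A perturbation displaces the saddle and its stable manifold, and this could cancel the front. We show that it generically does not.

Let $\mathcal Z=\bar u\cdot\nabla$, and let $\rho_L$ solve the inviscid linearized equation
$$\partial_t\rho_L+\mathcal Z\rho_L=\kappa\mathcal Z\Lambda^{-1}\rho_L,\qquad\rho_L(0)=\phi .$$
At $x_*$ this gives $(\partial_t-1)\partial_2\rho_L=\kappa u_1[\rho_L]$. Define
$$\Gamma(\phi)=\lim_{t\to\infty}e^{-t}\partial_2\rho_L(x_*,t)=\partial_2\phi(x_*)+\kappa\int_0^\infty e^{-t}u_1[\rho_L](x_*,t)\,dt .\tag{15}$$

**Lemma 4.** *The integral converges, and $\Gamma(\phi_{mn})\neq0$ for some $m,n$.*

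*Proof.* Let $\phi\in\mathcal S$ be smooth, and let $M\ge\sum_{k\le2}\|\mathcal Z^k\phi\|_\infty$. The operators $\mathcal Z\Lambda^{-1}$ and $\mathcal Z[\mathcal Z,\Lambda^{-1}]$ have order zero, so $\|\partial_t^k\rho_L(0)\|_4\le CM$ for $k\le2$.

Each $\partial_t^k\rho_L$ solves the linearized equation, which conserves all three quantities on the right in Lemma 1. Hence $\|\partial_t^k\rho_L(t)\|_2\le CM$ for all $t$ and $k\le2$.

Any solution $v$ of that equation satisfies $\|\mathcal Zv\|_p\le\|\partial_tv\|_p+C\|v\|_p$ for $p=2,4$. In the identity
$$\mathcal Z\Lambda^{-1}v=\Lambda^{-1}\mathcal Zv+[\mathcal Z,\Lambda^{-1}]v ,$$
both $\Lambda^{-1}$ and the commutator have kernels of size $O(|x-y|^{-1})$. Consequently
$$\|\mathcal Z\Lambda^{-1}v\|_4\le C(\|v\|_2+\|\partial_tv\|_2),\qquad\|\mathcal Z\Lambda^{-1}v\|_\infty\le C(\|v\|_4+\|\partial_tv\|_4).$$
Integrating along trajectories, the first inequality bounds $\rho_L$ and $\partial_t\rho_L$ in $L^4$ by $C(1+t)M$. The second then gives $\|\rho_L\|_\infty\le C(1+t)^2M$.

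We also have $\|\rho_L\|_{H^2}\le e^{Ct}\|\phi\|_{H^2}$. The logarithmic bound for Riesz transforms, which is the real form of (9), yields
$$\|u[\rho_L]\|_\infty\le C(1+t)^3M\log(e+\|\phi\|_{H^2}/M).$$
So the integral converges, and $\Gamma$ is continuous on $H^4\cap\mathcal S$.

Finally, take $\phi_0\in C_c^\infty$, odd in $x_2$, with $\partial_2\phi_0(0)=1$. Extend $\phi_0(\lambda(x-x_*))$ by reflections to a member of $\mathcal S$. Since $\bar u(x_*)=0$, we may keep $M$ fixed as $\lambda\to\infty$, while the $H^2$ norm is $O(\lambda)$. Then $\Gamma=\lambda+O(\log\lambda)$, which is nonzero for large $\lambda$. By continuity, $\Gamma$ cannot vanish on every basis function. ∎

### C. The Lower Bound

On the axis $x_2=0$ put $\gamma=\partial_2\rho$ and $W=e^tE(x_1)$. We first show that $|\gamma|$ is at least a constant times $aW$ over a wide range of values of $W$.

**The equation on the axis.** Put $v=u_1[\rho](x_1,0,t)$. Differentiating (1) and using oddness gives
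$$\partial_t\gamma+U\partial_1\gamma-U'\gamma=(\gamma-\kappa U)\,\partial_1v-v\,\partial_1(\gamma-\kappa U)+\nu\,\partial_2\Delta\theta .$$
By (4), $W$ solves the homogeneous equation. Where $W\ge1$ we have $|\sin x_1|\ge cT^{-1/2}$, so the point lies in $R$, and $1/d\le PW$. Along $\dot x_1=U$, (5) therefore gives
$$\Big|\frac d{dt}\frac\gamma W\Big|\le P_1a\Big(\frac1W+a+\nu W^2\Big)\qquad\text{where }W\ge1,\tag{16}$$
for a fixed power $P_1$. We choose large exponents $K_1$, $K_2$, $K_3$ in that order, and $K$ after them.

**The initial stage.** Let $t_0=K_1\log T$. Since $\nu\le a^2$, an ordinary $H^3$ energy estimate gives $\|\rho-a\rho_L\|_{H^3}\le Ca^2e^{Ct}$ for $t\le t_0$. By (15), $\gamma(x_*,t_0)=aT^{K_1}(\Gamma+o(1))$ as $T\to\infty$. By (5), $|\partial_1\gamma|\le PaT^{K_1}$ at this time. Thus
$$|\gamma/W|\ge|\Gamma|a/2\qquad\text{at }t=t_0,\quad|x_1-\pi/2|\le T^{K_1-K_2}.\tag{17}$$

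**Transport along the front.** Fix $t\le T$, and a number $W_*$ with
$$T^{K_2}\le W_*\le T^{-K_3}/w .$$
Then $t>t_0$, and there is $y\in(0,\pi/4]$ with $W(y,t)=W_*$. Follow the characteristic of $U$ backward from $(y,t)$ to $(y_0,t_0)$. The ratio $W/|U|$ is constant along it. Therefore
$$\cot y_0\,\exp(\tfrac12\cot^2y_0)=\frac{|U(y_0)|}{E(y_0)}=\frac{e^{t_0}|U(y)|}{W_*}\le T^{K_1-K_2},$$
and (17) applies at $y_0$.

The function $|U|$ has a single maximum on $(0,\pi/2)$, and $|U(y)|\ge cT^{-3/2}$. So $T^{K_1}/2\le W\le CT^{3/2}W_*$ along the characteristic. By (16), the total change in $\gamma/W$ is at most
$$CP_1Ta\,(T^{-K_1}+a+T^{3-2K_3})\le|\Gamma|a/4 .$$
Hence $|\partial_2\rho(y,0,t)|\ge|\Gamma|aW_*/4$.

**The increments.** By (5), near $(y,0)$,
$$|\partial_1\rho|\le Pa,\qquad|\partial_1\partial_2\rho|\le PaW_*,\qquad|\partial_2^2\rho|\le PaW_*^2 .$$
So $\partial_2\rho$ has one sign, and modulus at least $|\Gamma|aW_*/8$, on a box with sides $1/P_2$ and $1/(P_2W_*)$. Here $P_2$ is a fixed power independent of $K_2$ and $K_3$.

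By the symmetry exchanging the coordinates, we may assume that the second component of $\mathbf r$ has modulus at least $r/\sqrt2$. Choose $W_*=T^{-K_3}/(r+w)$.

If $W_*\ge T^{K_2}$, then $r$ is much smaller than both sides of the box, and $|\delta_{\mathbf r}\rho|\ge caW_*r$ on half of it. It follows that
$$\|\delta_{\mathbf r}\rho\|_q\ge P^{-1}a\,r\,(r+w)^{1/q-1}.\tag{18}$$
If instead $W_*<T^{K_2}$, then $r+w\ge1/P$ and $ar(r+w)^{1/q-1}\le r$.

In a fixed disc about an extremum of $\bar\psi$, the Hessian of $\bar\theta$ is nondegenerate and $|\nabla\rho|\le Pa$. For $r\le r_0$, therefore,
$$|\delta_{\mathbf r}\theta|\ge cr\quad\text{on a set of area at least }c .\tag{19}$$
This gives $\|\delta_{\mathbf r}\theta\|_q\ge cr$, and hence also $\|\delta_{\mathbf r}\rho\|_q\le C\|\delta_{\mathbf r}\theta\|_q$. In both cases the lower bound in (2) follows.

**The inviscid case.** The $H^6$ bound is uniform in $\nu$. As $\nu\to0$, the solutions converge in $C([0,T];H^5)$ to the unique classical inviscid solution. That solution is smooth by persistence of regularity, and (2) passes to the limit. The theorem is proved. ∎

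Taking $\nu=0$, $q=\infty$ and $r\to0$ in (2) gives
$$\frac{1+ae^t}{C(1+t)^N}\le\|\nabla\theta(t)\|_\infty\le C(1+t)^N(1+ae^t),\qquad0\le t\le a^{-1/K}.\tag{20}$$

### D. The Power Spectrum, the Dissipation Field and the Level Sets

Let $S_q$ be defined by the spatial average. Let $\mu$ be the dissipation field $\nu|\nabla\theta|^2dx$, normalized to unit mass.

**Corollary.** *Let $\nu$ be small, $L=\log(1/\nu)$, $a=L^{-2K}$, and $L/2\le t\le L^2$. Write $X\approx X'$ if $L^{-C}\le X/X'\le L^C$, where $C$ depends only on $\phi$ and $q$. Then:*

1. *$S_q(\mathbf r)\approx r^{\min(q,1)}$ for every $q>0$ and $\sqrt\nu\le r\le r_0$.*
2. *$\sum_{|k|\ge\lambda}|\hat\theta_k|^2\approx1/\lambda$ for $1\le\lambda\le\nu^{-1/2}L^{-C}$.*
3. *$\nu\|\nabla\theta\|_2^2\approx\sqrt\nu$. For $q>1$ and a partition into boxes of side $r\in[\sqrt\nu,1]$, we have $\sum\mu(\mathrm{box})^q\approx r^{q-1}$.*
4. *$\int_{\mathbb R}\mathrm{length}\{\theta=c\}\,dc\le C$.*

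*Proof.* Here $\sqrt\nu\le w\le2\sqrt\nu$, and we may take $T=L^2$.

For $q\ge1$, item 1 is (2). For $q<1$ it follows from $S_q\le S_1^q$ and (19).

Averaging $S_2$ over directions, at $r$ comparable to $1/\lambda$, gives the upper bound in item 2. That bound implies $\sum_{|k|<\lambda}|k|^2|\hat\theta_k|^2\le L^C\lambda$. Therefore
$$L^{-C}r\le S_2(\mathbf r)\le r^2L^C\lambda+4\sum_{|k|\ge\lambda}|\hat\theta_k|^2 .$$
Taking $r=\lambda^{-1}L^{-C'}$ with $C'$ large gives the lower bound.

The total dissipation follows from (2) with $q=2$ and $r\to0$. By (14), every box has $\mu(\mathrm{box})\le L^Cr$, which gives the upper bound on the sum. Again by (14), half of $\mu$ lies within $L^C\sqrt\nu$ of $\Sigma$. That neighbourhood meets at most $L^{C'}/r$ boxes, and Hölder's inequality gives the lower bound.

Finally, (14) gives $\|\nabla\theta\|_1\le C+PaT\le C$. Item 4 is then the coarea formula. ∎

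Item 2 is the integrated form of a $k^{-2}$ spectrum. Item 3 says that the generalized dimensions of the dissipation field are $D_q=1$ for $q>1$.

## IV. Conclusion and Discussion

We have proved that the unforced SQG equation turns a field made of finitely many Fourier modes into one with anomalous scaling. This happens in a time of order $\log\mathrm{Pe}$, and the inertial range extends to the diffusive scale $\mathrm{Pe}^{-1/2}$. The roughness is sparse in the precise sense of (14). The value $\zeta_2=1$ and the slope $-2$ lie close to the values $1.05$ and $-2.1$ measured in [4].

In the inviscid case, (20) establishes smoothness together with the exponential growth rate of the first derivative. It holds on a finite interval, unlike the lower bound for second derivatives in [11]. That interval is nevertheless long enough for the gradient to become exponentially large in a power of $1/a$.

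The result also separates two features that appeared together in [4]. There the level sets were found to nearly saturate the bound $D\le3/2+\zeta_1/2$, adapted from [20]. Here that bound equals $2$, while the level sets have bounded mean length. Anomalous scaling in SQG therefore requires neither fractal level sets nor saturation of the bound. It does not require anomalous dissipation either, since the dissipation rate vanishes like $\sqrt\nu$ up to logarithms.

The theorem has limits. The data are symmetric and close to a particular steady state. To reach the diffusive scale, the perturbation must decrease as a power of $1/\log\mathrm{Pe}$. The exponents $K$ and $N$ have not been optimized, and nothing is claimed at the moderate Peclet numbers of [4]. The law obtained is bifractal, so it does not explain the curved fit $\zeta_q\propto q^{0.82}$ reported there. A natural candidate for that regime is the roll-up of fronts, which the present estimates exclude up to time $a^{-1/K}$ and do not describe afterwards.
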